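\documentclass[oneside,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of scattering for stochastic NLS]{A short proof of scattering for stochastic NLS with a small multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fan, Xu and Zhao on global space-time bounds and scattering for the three-dimensional defocusing mass critical NLS with a small multiplicative noise. The proof works in the single norm $L_t^2L_x^6$ and combines Dodson's deterministic theorem with a stopping time argument. It uses no local smoothing, damped equation or maximal function. It also gives the endpoint Strichartz bound, which their argument left open, for both the linear and the nonlinear model.
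\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The model and statement of main results}
This article concerns the behavior as $t\to\infty$ of solutions to
\begin{equation}\label{eq:strat}
i\partial_t u+\Delta u=|u|^{4/3}u+\eps Vu\circ\frac{dB_t}{dt},\qquad (t,x)\in[0,\infty)\times\R^3,
\end{equation}
where $V$ is a real Schwartz function on $\R^3$, $B$ is a standard real Brownian motion and $\eps>0$. The product is in the Stratonovich sense, so the equivalent It\^o equation is
\begin{equation}\label{eq:ito}
i\partial_t u+\Delta u=|u|^{4/3}u-\frac{i\eps^2}{2}V^2u+\eps Vu\,\frac{dB_t}{dt},\qquad u(0)=u_0 .
\end{equation}
The datum $u_0\in L_x^2$ may be deterministic, or random and independent of $B$. The notion of solution is recalled in Section~\ref{sec:gwp}. A pair $(\alpha,\beta)$ is \emph{admissible} if $2\le\alpha\le\infty$ and $\frac2\alpha+\frac3\beta=\frac32$; this includes the endpoint $(2,6)$.

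\begin{theorem}\label{thm:main}
For every $m>0$ there are $\sigma_0,K>0$, depending only on $m$, with the following property. Suppose that $\eps\|V\|_{L^3}\le\sigma_0$, and let $u$ solve \eqref{eq:ito} with $\|u_0\|_{L_x^2}\le m$ almost surely. Then
\begin{equation}\label{eq:exp}
\E\exp\Big(K^{-2}\|u\|_{L_t^2L_x^6([0,\infty)\times\R^3)}^2\Big)\le 9,
\end{equation}
and for every admissible pair $(\alpha,\beta)$ and every $1\le\rho<\infty$,
\begin{equation}\label{eq:all}
\|u\|_{L_\omega^\rho L_t^\alpha L_x^\beta(\Omega\times[0,\infty)\times\R^3)}\le C(m,\rho).
\end{equation}
Moreover, there is $u^+\in L_\omega^\infty L_x^2$ such that
\begin{equation}\label{eq:scat}
\lim_{t\to\infty}\|u(t)-e^{it\Delta}u^+\|_{L_x^2}=0
\end{equation}
almost surely, and in $L_\omega^\rho$ for every $1\le\rho<\infty$.
\end{theorem}

\begin{remark}
This contains the main theorem of Fan, Xu and Zhao \cite[Theorem 1.1]{FXZ}. That theorem asserts \eqref{eq:all} for $\rho=\alpha\in[\frac73,4)$ and for $\rho=2$, $\alpha>2$, and it asserts \eqref{eq:scat} almost surely and for some $\rho>1$. The endpoint, the higher moments and the dependence on $V$ through $\|V\|_{L^3}$ alone come out of the proof below with no extra work.
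\end{remark}

For the linear model we obtain \cite[Theorem 1.2]{FXZ}, again with the endpoint.

\begin{theorem}\label{thm:linear}
There is an absolute constant $c>0$ such that, if $\eps\|V\|_{L^3}\le c$ and $u_0\in L_x^2$ is deterministic, the solution of
\begin{equation}\label{eq:linear}
i\partial_t u+\Delta u=-\frac{i\eps^2}{2}V^2u+\eps Vu\,\frac{dB_t}{dt},\qquad u(0)=u_0,
\end{equation}
satisfies, for every admissible pair $(\alpha,\beta)$,
\[
\|u\|_{L_\omega^\alpha L_t^\alpha L_x^\beta(\Omega\times[0,\infty)\times\R^3)}\lesssim\|u_0\|_{L_x^2}.
\]
\end{theorem}

\begin{remark}
As in \cite{FXZ}, the smallness of the noise is essential to the method. We make no claim about large $\eps$.
\end{remark}

\subsection{Background and motivation}
Without noise, Theorem~\ref{thm:main} is the theorem of Dodson \cite{Dodson}. We use that theorem as a black box, as does \cite{FXZ}.

With multiplicative noise, global $L^2$ solutions for subcritical powers were constructed by de Bouard and Debussche \cite{dBD}; see also \cite{BRZ,Hornung}. The mass critical case is due to Fan and Xu \cite{FX1} in dimension one, and to Zhang \cite{Zhang} in all dimensions. For a noise that does not decay in time, these results control the solution on bounded intervals only.

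Scattering was first proved for noise of finite total quadratic variation, by Herr, R\"ockner and Zhang \cite{HRZ}, and for $L^2$ data in \cite{Zhang}. Fan and Zhao \cite{FZ} then treated \eqref{eq:strat} with the noise multiplied by $(1+t^2)^{-\gamma/2}$, for any $\gamma>0$. For a small noise with no decay in time, Fan and Xu \cite{FX2} proved decay for the linear model, and Fan, Xu and Zhao \cite{FXZ} settled the nonlinear model. Theirs is the closest earlier work, and we know of no other proof of their theorem.

The proof in \cite{FXZ} absorbs the It\^o correction into a damped propagator. It needs dispersive, Strichartz and two local smoothing estimates for this propagator, and a global theory for the damped NLS. The solution is split into two parts, and a bootstrap is run on a maximal function of the stochastic convolution in a weighted fractional Sobolev norm. Scattering requires a second maximal function and a second bootstrap, and the exponents $\alpha<\frac73$ require a further argument. None of these steps is needed here.

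\subsection{A brief discussion of the endpoint and of stopping times}
Two choices make the proof short.

The first is to work at the endpoint from the start. In \cite{FXZ}, Burkholder's inequality in $L_x^\beta$ is followed by the dispersive estimate. This produces the kernel $(t-s)^{-3+6/\beta}$, which is not integrable on the half-line for any $\beta$, and local smoothing is brought in to repair this. If one takes $\beta=6$ and integrates in $t$ first, the free Strichartz estimate applies instead. Multiplication by $V$ maps $L^6$ to $L^2$ and $L^2$ to $L^{6/5}$. So the whole contribution of the noise, including the It\^o correction, is an operator of norm $O(\eps\|V\|_{L^3})$ on $L_\omega^2L_t^2L_x^6$.

The second is to cut time according to the size of $u$ itself. We stop whenever $u$ has accumulated slightly more $L_t^2L_x^6$ norm than Dodson's theorem allows a deterministic solution in its whole lifetime. Such a stage can be completed only if the noise contributes a definite amount, and this is unlikely. The number of completed stages therefore has a geometric tail.

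The ingredients have earlier sources.
\begin{itemize}
\item Deriving a stochastic Strichartz estimate from the deterministic one is due to Brze\'zniak and Millet \cite{BM}. Hornung \cite{Hornung} states the result on $\R^d$, with the endpoint, on bounded time intervals. We reprove the case we need on the half-line.
\item The pathwise comparison with Dodson's solution, with an error in Duhamel form measured in a Strichartz norm, comes from \cite{FX1} and is also used in \cite{FZ,FXZ}. Our version, Proposition~\ref{prop:det}, assumes a bound on $u$, and so follows from Gronwall's inequality.
\item Stopping when a Strichartz norm reaches a given level is standard in the local theory \cite{dBD,Hornung}. Iterating a one-step bound to get exponential integrability is the classical principle behind Khas'minskii's lemma \cite{Kh}.
\item The use of martingale convergence for almost sure scattering follows \cite{FZ}.
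\end{itemize}
The contribution of this article is the way they are combined in Section~\ref{sec:overview}.

\subsection{Notations}
We write $S(t)=e^{it\Delta}$, $F(u)=|u|^{4/3}u$, $\|\cdot\|_p=\|\cdot\|_{L^p(\R^3)}$, and
\[
\sigma=\eps\|V\|_3,\qquad X(I)=L^2(I;L^6(\R^3)),\qquad X=X([0,\infty)).
\]
Constants implied by $\lesssim$ are absolute. We fix a filtration $(\mathcal F_t)$ satisfying the usual conditions, for which $B$ is a Brownian motion and $u_0$ is $\mathcal F_0$-measurable. A \emph{bounded process} is a progressively measurable $L^2(\R^3)$-valued process $h$ with $\sup_t\|h(t)\|_2\in L_\omega^\infty$. The function $\|\cdot\|_6:L^2\to[0,\infty]$ is lower semicontinuous, so $\|h(t)\|_6$ is progressively measurable too.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} states the results we quote. Section~\ref{sec:overview} derives \eqref{eq:exp} and \eqref{eq:all} from two propositions. The first is proved in Section~\ref{sec:linear}, along with Theorem~\ref{thm:linear}, and the second in Section~\ref{sec:nonlinear}. Section~\ref{sec:scattering} proves \eqref{eq:scat}.

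\section{Preliminaries}\label{sec:prelim}

\subsection{Strichartz estimates}

\begin{lemma}[Keel and Tao \cite{KT}]\label{lem:str}
There is an absolute constant $C_S$ such that, for every interval $I$ with left endpoint $a$, the function $v(t)=S(t-a)f+\int_a^tS(t-s)G(s)\,ds$ satisfies
\[
\|v\|_{L^\infty(I;L^2)}+\|v\|_{X(I)}\le C_S\big(\|f\|_2+\|G\|_{N}\big).
\]
Here $N$ is any one of $L^1(I;L^2)$, $L^{10/7}(I\times\R^3)$ and $L^2(I;L^{6/5})$.
\end{lemma}

\subsection{GWP for the deterministic and stochastic equations}\label{sec:gwp}

\begin{theorem}[Dodson \cite{Dodson}]\label{thm:dodson}
For every $m>0$ there is $D(m)<\infty$ such that, if $\|f\|_2\le m$ and $a\in\R$, the equation
\begin{equation}\label{eq:nls}
w(t)=S(t-a)f-i\int_a^tS(t-s)F(w(s))\,ds
\end{equation}
has a solution $w\in C([a,\infty);L^2)$ with $\|w(t)\|_2=\|f\|_2$ and $\|w\|_{X([a,\infty))}\le D(m)$.
\end{theorem}

In \cite{Dodson} the bound has the form $\|w\|_{L^{10/3}_{t,x}}\le A(m)$; see Section 2 there, and \cite{TVZ}, for the uniformity in $f$. The form above follows from Lemma~\ref{lem:str}, since $\|F(w)\|_{L^{10/7}_{t,x}}\le A(m)^{7/3}$.

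For a bounded process $h$, put
\begin{equation}\label{eq:gamma}
\Gamma h(t)=S(t)\Big(-i\eps\int_0^tS(-s)Vh(s)\,dB_s-\frac{\eps^2}{2}\int_0^tS(-s)V^2h(s)\,ds\Big),
\end{equation}
where we take the continuous version of the $L^2$-valued It\^o integral. A \emph{solution} of \eqref{eq:ito} is an adapted process $u$, with paths in $C([0,T];L^2)\cap X([0,T])$ for all $T<\infty$, such that almost surely, for all $t\ge0$,
\begin{equation}\label{eq:duhamel}
u(t)=S(t)u_0-i\int_0^tS(t-s)F(u(s))\,ds+\Gamma u(t),\qquad \|u(t)\|_2=\|u_0\|_2 .
\end{equation}
The second identity is the usual conservation of mass, which follows from It\^o's formula because $V$ is real. For every $u_0\in L^2$ and every $\eps$ there is a unique solution \cite[Theorem 2.4]{Zhang}. As in \cite{FXZ}, this fact only identifies the object of study; our proof uses nothing about $u$ beyond the definition.

Since $V$ is bounded, \eqref{eq:linear} has a unique continuous adapted $L^2$-valued solution $u=S(\cdot)u_0+\Gamma u$ by the standard Lipschitz theory \cite[Chapter 7]{DPZ}. It also conserves mass.

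\subsection{The Burkholder inequality}
Only the second moment at a fixed time is needed.

\begin{lemma}[{\cite[Theorem 2.4]{Brz}}]\label{lem:burk}
For every bounded process $\Phi$ and every $t\ge0$,
\[
\E\Big\|\int_0^t\Phi(s)\,dB_s\Big\|_6^2\lesssim\E\int_0^t\|\Phi(s)\|_6^2\,ds .
\]
\end{lemma}

This is the basic estimate for the It\^o integral in $L^6$, a space of martingale type $2$. When the right side is finite, the integrals constructed in $L^6$ and in $L^2$ coincide, as one sees by pairing with test functions.

\section{Overview of the proof of Theorem \ref{thm:main} and the main reduction}\label{sec:overview}

\subsection{The two estimates}
The first estimate says that the contribution of the noise is small on average.

\begin{proposition}\label{prop:noise}
There is an absolute constant $C_0\ge1$ such that, if $\sigma\le1$, every bounded process $h$ satisfies
\[
\|\Gamma h\|_{L_\omega^2X}\le C_0\,\sigma\,\|h\|_{L_\omega^2X}.
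\]
\end{proposition}

The second is deterministic. It says that exceeding Dodson's bound requires a perturbation of definite size.

\begin{proposition}\label{prop:det}
Let $m>0$ and $K=D(m)+1$. There is $\eta=\eta(m)>0$ with the following property. Let $I=[a,b]$, let $u\in C(I;L^2)$ with $\sup_{t\in I}\|u(t)\|_2\le m$, and suppose that
\begin{equation}\label{eq:pert}
u(t)=S(t-a)u(a)-i\int_a^tS(t-s)F(u(s))\,ds+z(t),\qquad t\in I .
\end{equation}
If $\|u\|_{X(I)}=K$, then $\|z\|_{X(I)}\ge\eta$.
\end{proposition}

\subsection{Proof of \eqref{eq:exp} and \eqref{eq:all} assuming Propositions \ref{prop:noise} and \ref{prop:det}}
Take $K$ and $\eta$ from Proposition~\ref{prop:det}, and set
\[
\sigma_0=\min\Big\{1,\frac{\eta}{2C_0K}\Big\}.
\]
The process $t\mapsto\|u\|_{X([0,t])}^2$ is finite, continuous and adapted. For integers $j\ge0$ we may therefore define stopping times and bounded processes by
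\[
\tau_j=\inf\big\{t\ge0:\|u\|_{X([0,t])}^2\ge jK^2\big\},\qquad h_j=\one_{(\tau_j,\tau_{j+1}]}\,u,
\]
with $\inf\emptyset=\infty$. Then $\tau_0=0$ and
\begin{equation}\label{eq:upper}
\|h_j\|_X\le K\,\one_{\{\tau_j<\infty\}} .
\end{equation}

It\^o integrals commute with stopping. Hence, almost surely and for all $t$, the bracket in \eqref{eq:gamma} for $h=h_j$ equals the increment of the bracket for $h=u$ between the times $t\wedge\tau_j$ and $t\wedge\tau_{j+1}$. Apply $S(-t)$ to \eqref{eq:duhamel} and subtract the same identity at time $\tau_j$. We find that, almost surely on $\{\tau_{j+1}<\infty\}$, equation \eqref{eq:pert} holds with
\[
I=[\tau_j,\tau_{j+1}],\qquad z=\Gamma h_j .
\]
On this event $\|u\|_{X(I)}=K$. So Proposition~\ref{prop:det}, applied path by path, gives
\begin{equation}\label{eq:lower}
\|\Gamma h_j\|_X\ge\eta\,\one_{\{\tau_{j+1}<\infty\}} .
\end{equation}

By \eqref{eq:lower}, Proposition~\ref{prop:noise} and \eqref{eq:upper},
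\[
\eta^2\,\PP(\tau_{j+1}<\infty)\le\E\|\Gamma h_j\|_X^2\le C_0^2\sigma^2K^2\,\PP(\tau_j<\infty)\le\frac{\eta^2}{4}\,\PP(\tau_j<\infty).
\]
Thus $\PP(\|u\|_X^2>jK^2)\le\PP(\tau_j<\infty)\le4^{-j}$ for all $j$. In particular $\|u\|_X<\infty$ almost surely, and
\[
\E\exp\big(K^{-2}\|u\|_X^2\big)\le\sum_{j\ge0}e^{j+1}4^{-j}<9 .
\]
This is \eqref{eq:exp}.

If $(\alpha,\beta)$ is admissible, H\"older's inequality gives $\|f\|_\beta\le\|f\|_2^{1-2/\alpha}\|f\|_6^{2/\alpha}$. By conservation of mass,
\begin{equation}\label{eq:interp}
\|u\|_{L_t^\alpha L_x^\beta}\le\|u_0\|_2^{1-2/\alpha}\|u\|_X^{2/\alpha}.
\end{equation}
The right side is at most $m+\|u\|_X$, so \eqref{eq:all} follows from \eqref{eq:exp}. \qed

\section{Main estimate for the linear model}\label{sec:linear}

\subsection{Proof of Proposition \ref{prop:noise}}
For a bounded process $G$, let $JG(t)=S(t)\int_0^tS(-s)G(s)\,dB_s$. For each fixed $t$ this equals $\int_0^tS(t-s)G(s)\,dB_s$ almost surely. Lemma~\ref{lem:burk}, Tonelli's theorem and Lemma~\ref{lem:str} give
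\begin{equation}\label{eq:stoch}
\begin{aligned}
\E\|JG\|_X^2
&\lesssim\E\int_0^\infty\!\!\int_0^t\|S(t-s)G(s)\|_6^2\,ds\,dt\\
&=\E\int_0^\infty\!\!\int_s^\infty\|S(t-s)G(s)\|_6^2\,dt\,ds
\lesssim\E\int_0^\infty\|G(s)\|_2^2\,ds .
\end{aligned}
\end{equation}
By H\"older's inequality,
\begin{equation}\label{eq:holder}
\|Vh\|_2\le\|V\|_3\|h\|_6,\qquad \|V^2h\|_{6/5}\le\|V\|_3^2\|h\|_6 .
\end{equation}
Use \eqref{eq:stoch} with $G=Vh$ for the first term of \eqref{eq:gamma}, and Lemma~\ref{lem:str} with $N=L_t^2L_x^{6/5}$ for the second. This yields
\[
\|\Gamma h\|_{L_\omega^2X}\lesssim(\sigma+\sigma^2)\|h\|_{L_\omega^2X},
\]
which proves the proposition since $\sigma\le1$. \qed

\subsection{Proof of Theorem \ref{thm:linear}}
This subsection is not needed for Theorem~\ref{thm:main}. Let $A_T=\|u\|_{L_\omega^2X([0,T])}$. Since $Vu$ and $V^2u$ are bounded processes, $A_T$ is finite for $T<\infty$, by \eqref{eq:stoch} with $G=\one_{[0,T]}Vu$ and Lemma~\ref{lem:str} with $N=L^1([0,T];L^2)$. On $[0,T]$ we have $u=S(\cdot)u_0+\Gamma(\one_{[0,T]}u)$. If $\sigma\le c:=1/(2C_0)$, Proposition~\ref{prop:noise} gives
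\[
A_T\le C_S\|u_0\|_2+\tfrac12A_T .
\]
Letting $T\to\infty$, we get $\|u\|_{L_\omega^2X}\le2C_S\|u_0\|_2$. The other pairs follow by taking the $L_\omega^\alpha$ norm of \eqref{eq:interp}. \qed

\section{Main estimate for the nonlinear model: proof of Proposition \ref{prop:det}}\label{sec:nonlinear}

We have the pointwise bound $|F(f_1)-F(f_2)|\le\frac73(|f_1|^{4/3}+|f_2|^{4/3})|f_1-f_2|$. Write $|f_k|^{4/3}=|f_k|^{1/3}|f_k|$ and use H\"older's inequality with three factors in $L^6$. For $\|f_1\|_2,\|f_2\|_2\le m$, this gives
\begin{equation}\label{eq:lip}
\|F(f_1)-F(f_2)\|_2\le\tfrac73m^{1/3}\big(\|f_1\|_6+\|f_2\|_6\big)\|f_1-f_2\|_6 .
\end{equation}

We may assume that $Z:=\|z\|_{X(I)}$ is finite. Let $w$ be the solution of \eqref{eq:nls} with $f=u(a)$ given by Theorem~\ref{thm:dodson}. For $t\in I$, set
\begin{gather*}
r(t)=\|u(t)-w(t)\|_6,\qquad g(t)=\tfrac73C_Sm^{1/3}\big(\|u(t)\|_6+\|w(t)\|_6\big),\\
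\phi(t)=Z+\int_a^tg(s)r(s)\,ds .
\end{gather*}
Since $\|u\|_{X(I)}=K$ and $\|w\|_{X(I)}\le K-1$,
\begin{equation}\label{eq:sizes}
1\le\|r\|_{L^2(I)}<\infty,\qquad \|g\|_{L^2(I)}\le\Lambda:=5C_Sm^{1/3}K .
\end{equation}
Subtract \eqref{eq:nls} from \eqref{eq:pert}, and apply Lemma~\ref{lem:str} on $[a,t]$ with $N=L_t^1L_x^2$. By \eqref{eq:lip},
\begin{equation}\label{eq:r}
\|r\|_{L^2([a,t])}\le\phi(t),\qquad t\in I .
\end{equation}

The function $\phi$ is absolutely continuous, and $(\phi^2)'=2\phi gr\le2g^2\phi^2+\frac12r^2$. Integrating and using \eqref{eq:r},
\[
\phi(t)^2\le Z^2+2\int_a^tg(s)^2\phi(s)^2\,ds+\tfrac12\phi(t)^2 .
\]
Absorb the last term and apply Gronwall's inequality. Together with \eqref{eq:sizes} and \eqref{eq:r}, this gives
\[
1\le\phi(b)^2\le2Z^2e^{4\Lambda^2}.
\]
The proposition holds with $\eta=2^{-1/2}e^{-2\Lambda^2}$, which depends only on $m$. \qed

\section{On scattering}\label{sec:scattering}

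It remains to prove \eqref{eq:scat}. By \eqref{eq:duhamel},
\[
S(-t)u(t)=u_0-i\int_0^tS(-s)F(u)\,ds-\frac{\eps^2}{2}\int_0^tS(-s)V^2u\,ds-i\eps\int_0^tS(-s)Vu\,dB_s .
\]
We know from \eqref{eq:exp} that $\E\|u\|_X^2<\infty$. This makes each of the three integrals converge in $L_x^2$ almost surely as $t\to\infty$.

The first converges absolutely, since \eqref{eq:lip} with $f_2=0$ gives
\[
\int_0^\infty\|F(u)\|_2\,ds\le\tfrac73m^{1/3}\|u\|_X^2 .
\]
The second is Cauchy, since Lemma~\ref{lem:str} and \eqref{eq:holder} give, for $t<t'$,
\[
\Big\|\int_t^{t'}S(-s)V^2u\,ds\Big\|_2\le C_S\|V\|_3^2\,\|u\|_{X([t,\infty))}\xrightarrow{t\to\infty}0 .
\]
The third is a continuous martingale in the Hilbert space $L_x^2$. By the It\^o isometry and \eqref{eq:holder}, its second moment is at most $\|V\|_3^2\,\E\|u\|_X^2$ for all $t$. So it converges by the martingale convergence theorem.

Hence $u^+=\lim_{t\to\infty}S(-t)u(t)$ exists in $L_x^2$ almost surely. Since $S(t)$ is unitary, this is the almost sure form of \eqref{eq:scat}. Conservation of mass gives $\|u^+\|_2=\|u_0\|_2\le m$, so $u^+\in L_\omega^\infty L_x^2$ and $\|u(t)-S(t)u^+\|_2\le2m$. By dominated convergence, \eqref{eq:scat} also holds in $L_\omega^\rho$ for every $\rho<\infty$. This completes the proof of Theorem~\ref{thm:main}. \qed

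\end{document}
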